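\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Par}{\operatorname{Par}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\AW}{\mathrm{AW}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tnu}{\widetilde{\nu}}

\title{Rains' conjecture for two-column partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

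\begin{document}

\begin{abstract}
A conjecture of Rains asserts that the minimal numerator of a Koornwinder moment at $t=q$ is a polynomial with nonnegative integer coefficients in the six parameters of the open asymmetric simple exclusion process. Cho, Kim, and Kim recently proved it for partitions with one column. We prove it for all partitions with at most two columns, with any number of zero parts and with no parameter specialized. The proof gives an explicit, manifestly positive formula in terms of weighted walks and pairs of nonintersecting lattice paths.
\end{abstract}

\maketitle

\section{Introduction}

The asymmetric simple exclusion process (ASEP) with open boundaries has four boundary rates $\alpha,\beta,\gamma,\delta$ and a hopping rate $q$. Uchiyama, Sasamoto, and Wadati \cite{USW} expressed its partition function through the Askey--Wilson weight. The staircase tableaux of Corteel and Williams \cite{CW11} show that the numerator of this function has nonnegative coefficients, even when a fugacity $\xi$ records the number of particles.

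Averaging Schur polynomials against the Koornwinder weight at $t=q$, Corteel and Williams \cite{CW19} obtained the \emph{Koornwinder moments} $M^Z_\lambda$. Here $\lambda$ may have zero parts, and $M^Z_\lambda$ depends on their number. Rains conjectured that the minimal numerator $\tM_\lambda$ of $M^Z_\lambda$ always belongs to
\[
\PP:=\mathbb{Z}_{\ge0}[\xi,\alpha,\beta,\gamma,\delta,q];
\]
see \cite[Conjecture~4.4]{CW19}. Earlier work establishes this in the following cases.
\begin{itemize}
\item Partitions with one row, by the rhombic staircase tableaux of Corteel, Mandelshtam, and Williams \cite{CMW}.
\item All partitions after setting $(\xi,q)=(1,0)$ or $(1,1)$, by Cho, Kim, Kim, Lee, Liu, and Song \cite{CKKLLS}.
\item Partitions with one column, by Cho, Kim, and Kim \cite{CKK}. These moments are, up to sign, the coefficients of rescaled Askey--Wilson polynomials, and \cite{CKK} gives a lattice path formula for their numerators.
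\end{itemize}

In this paper, we prove the conjecture for every partition
\[
\lambda=(2^i,1^j,0^k),\qquad i,j,k\ge0,
\]
with all six parameters kept as indeterminates. Our main result, Theorem~\ref{thm:main}, is a manifestly positive formula for $\tM_\lambda$.

A two-column moment is a $2\times2$ minor formed from the coefficients of two consecutive polynomials. The lattice of \cite{CKK} changes with the degree of the polynomial, so the Lindstr\"om--Gessel--Viennot lemma does not apply to this minor directly. We expand both polynomials in a common intermediate basis. The passage from that basis to the coefficients is governed by a single lattice, and the remaining minors satisfy a recurrence involving $q$-difference operators in the Askey--Wilson \emph{parameters}. A commutation relation for these operators turns the positivity problem into an identity for polynomials in one variable.

\begin{remark}
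We use the main theorem of \cite{CKK} as an input. Our difference operators are of the type introduced by Kalnins and Miller \cite{KM}, and relations such as \eqref{eq:commute} are familiar from the degenerate Sklyanin algebra; see \cite{GTVZ}. The one-variable identity rests on a two-variable case of the Pieri rule for factorial Schur functions; see Molev and Sagan \cite{MS}. We prove the forms of these two facts that we need. For $\gamma=\delta=0$, the positivity of minors of the coefficient matrix was studied by D.~Kim \cite{Kim}. Cho \cite{Cho} proved a related positivity theorem for multivariate moments with $b=-a$ and $d=-c$, in variables different from the ASEP parameters. We do not settle Rains' conjecture for partitions with three or more columns.
\end{remark}

Section~\ref{sec:prelim} fixes notation and recalls the results we use. Section~\ref{sec:formula} states the formula, and Section~\ref{sec:proof} proves it.

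\section{Preliminaries}\label{sec:prelim}

Let $\Par_m$ be the set of sequences $\lambda=(\lambda_1\ge\dots\ge\lambda_m\ge0)$ of integers. We write $|\lambda|$ for the sum of the parts and $\lambda'_j$ for the number of parts that are at least $j$. We set $[n]=(1-q^n)/(1-q)$. The $q$-binomial coefficient $\qb nk$ is zero unless $0\le k\le n$.

Let $P^{\AW}_n(x;a,b,c,d\,|\,q)$ be the monic Askey--Wilson polynomials \cite[Section~14.1]{KLS}. Let $\LL^{\AW}_{a,b,c,d}$ be their orthogonality functional, normalized to send $1$ to $1$. Its moments are rational functions, symmetric in $a,b,c,d$. The Askey--Wilson weight and the evaluation of its integral give, for every polynomial $f$,
\begin{equation}\label{eq:christoffel}
\LL^{\AW}_{a,b,c,d}\bigl((1-2bx+b^2)f\bigr)
=\frac{(1-ab)(1-bc)(1-bd)}{1-abcd}\,\LL^{\AW}_{a,bq,c,d}(f).
\end{equation}

The ASEP parameters are
\begin{equation}\label{eq:parameters}
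\alpha=\frac{1-q}{(1+a)(1+c)},\qquad \gamma=-ac\,\alpha,\qquad
\beta=\frac{1-q}{(1+b)(1+d)},\qquad \delta=-bd\,\beta.
\end{equation}
Following \cite{CKKLLS,CKK}, define the rescaled polynomials
\[
P^Z_n(x)=\Bigl(\frac{2\sqrt\xi}{1-q}\Bigr)^n
P^{\AW}_n\Bigl(\frac{(1-q)x-1-\xi}{2\sqrt\xi};\frac a{\sqrt\xi},b\sqrt\xi,\frac c{\sqrt\xi},d\sqrt\xi\,\Big|\,q\Bigr),
\]
and write $P^Z_n(x)=\sum_k\nu_{n,k}x^k$ and $x^n=\sum_k\sigma_{n,k}P^Z_k(x)$. For $\lambda\in\Par_m$, let
\[
M^Z_\lambda=\det(\sigma_{\lambda_i+m-i,m-j})_{i,j=1}^m,\qquad
\tM_\lambda=M^Z_\lambda\prod_{i=1}^m\prod_{j=1}^{\lambda_i}(\alpha\beta-\gamma\delta q^{2m-2-i+j}).
\]
By \cite[Proposition~6.4]{CKKLLS}, the double product is the minimal denominator of $M^Z_\lambda$.

\begin{conjecture}[Rains]
For every $\lambda\in\Par_m$, we have $\tM_\lambda\in\PP$.
\end{conjecture}

From now on, $m\ge1$ and $\lambda\in\Par_m$ satisfies $\lambda_1\le2$. Put
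\[
k_0=m-1-\lambda'_1,\qquad l_0=m-\lambda'_2,
\]
so that $-1\le k_0<l_0\le m$. The matrices $(\nu_{n,k})$ and $(\sigma_{n,k})$ are inverse to each other, so Jacobi's complementary minor formula gives
\begin{equation}\label{eq:jacobi}
M^Z_\lambda=(-1)^{|\lambda|}\bigl(\nu_{m,k_0+1}\,\nu_{m+1,l_0+1}-\nu_{m,l_0+1}\,\nu_{m+1,k_0+1}\bigr);
\end{equation}
see also \cite[Lemma~2.14]{CKKLLS}.

We next recall the one-column formula. Let
\[
R_n=\prod_{r=0}^{n-1}(\xi\alpha+\gamma q^r),\qquad
\Gamma_n=\prod_{r=0}^{n-1}\bigl(q^r+[r](\beta+\delta q^r)\bigr),\qquad
\tau_r=q^r+[r](\alpha+\gamma q^r).
\]
The planar graph $\mathcal G_n$ has vertices $(r,s)$ with $0\le r\le n$ and $0\le s\le2r$. Its edges are the unit south steps, of weight $1$, and the unit east steps. The east step leaving $(r,s)$ has weight
\[
\begin{cases}
(\beta+\xi\delta q^{n-r+2t-1})\,\tau_{r-t}&\text{if }s=2t,\\
(\beta+\delta q^{n-r+2t})(\xi\alpha+\gamma q^{r-t-1})[r-t]&\text{if }s=2t+1.
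\end{cases}
\]
Let $G_n(i,k)$ be the total weight of the paths from $(k,2k)$ to $(i,0)$. We also set $G_n(-1,-1)=1$ and $G_n(i,-1)=G_n(-1,i)=0$ for $i\ge0$.

\begin{theorem}[{\cite[Theorem~3.1]{CKK}}]\label{thm:CKK}
For $0\le k\le n$, let $\tnu_{n,k}=(-1)^{n-k}\nu_{n,k}\prod_{r=k}^{n-1}(\alpha\beta-\gamma\delta q^{n-1+r})$. Then
\[
\tnu_{n,k}=\sum_{i=k}^n\qb ni\frac{R_n}{R_i}\,\Gamma_{n-i}\,G_n(i,k).
\]
\end{theorem}

\section{A combinatorial formula for $\tM_\lambda$}\label{sec:formula}

In this section, we introduce the ingredients of the formula, check that each lies in $\PP$, and state the main theorem.

\subsection{Paths and walks}

For $-1\le k<l\le m$, define
\[
G_\lambda(k,l)=G_{m+1}(k,k_0)\,G_{m+1}(l,l_0)-G_{m+1}(k,l_0)\,G_{m+1}(l,k_0).
\]
If $k_0=-1$, this equals $G_{m+1}(l,l_0)$ for $k=-1$ and is zero otherwise. If $k_0\ge0$, it vanishes for $k=-1$. For $k,k_0\ge0$, the Lindstr\"om--Gessel--Viennot lemma \cite{GV} shows that it is the total weight of the nonintersecting pairs of paths $(k_0,2k_0)\to(k,0)$ and $(l_0,2l_0)\to(l,0)$ in $\mathcal G_{m+1}$. Hence $G_\lambda(k,l)\in\PP$.

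For $j_0\in\mathbb Z$, call an integer sequence $\bN=(N_1,\dots,N_r)$ \emph{$j_0$-admissible} if $N_t\ge j_0+t-1$ for all $t$, with equality whenever $j_0+t-1<0$. Suppose that $\bN$ is $j_0$-admissible, $j_0+r\ge0$, and $0\le i_0\le m-r$. We consider walks in $\mathbb Z^2$ with $r$ steps that start at $(i_0,j_0)$. If the walk is at $(i,j)$ just before its $t$th step, put
\[
n=m-r+t,\qquad x=N_t-j,\qquad \delta_n=\delta q^{m-n}.
\]
The possible steps are as follows, where the last two are allowed only if $x>0$:
\begin{equation}\label{eq:steps}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l}
\text{next position}&\text{weight}\\ \hline
(i+1,j+1)&\xi\alpha+\gamma q^{2n-2-i+x}\\
(i,j+1)&q^i(\beta q^x+\xi\delta_nq^i)\,\tau_{n-1-i}\\
(i+1,j)&[x](\beta+\xi\delta_nq^j)(\alpha q^j+\gamma q^{2n-2-i})\\
(i,j)&[x](\beta+\xi\delta_nq^j)\,q^i(\beta+\delta_nq^{i+j})\,\tau_{n-1-i}
\end{array}
\end{equation}
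The weight of a walk ending at $(i,j)$ is $\Gamma_i\Gamma_j$ times the product of its step weights. Let $W(i_0,j_0;\bN)$ be the total weight of all such walks.

At every step we have $0\le i\le n-1$ and $x\ge0$. While $j<0$, admissibility forces $x=0$, so $j$ increases. Thus the last two steps occur only when $j\ge0$, and every walk ends with $j\ge0$. It follows that $W(i_0,j_0;\bN)\in\PP$.

We now specify the sequences that occur in the formula. Let $0\le k<l\le m$ and $k\le p\le m-1$. Let $\Omega_p(k,l)$ be the set of tuples $\omega=(k',l';h_1,\dots,h_e)$ such that
\[
0\le k'\le k<l'\le\min(l,p+1),\qquad 0\le h_1\le\dots\le h_e\le g,
\]
where $g=(k-k')+(l-l')+1$ and $e=m-p-g\ge0$. For such a tuple, write
\[
(\kappa_0,\dots,\kappa_g)=(k',k'+1,\dots,k,\ l',l'+1,\dots,l).
\]
Let $\bN(\omega)$ be the concatenation of the three possibly empty sequences
\begin{equation}\label{eq:blocks}
(p-l+t)_{t=1}^{l-l'},\qquad (p-k+t)_{t=1}^{k-k'},\qquad (p+t+h_t-\kappa_{h_t})_{t=1}^{e}.
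\end{equation}
It has length $m-p-1$. Finally, let $C_{n,l}=q^{n-l}\qb{n-1}{l-1}$ for $n\ge1$, let $C_{0,0}=1$, and define
\[
S_p(k',l')=\qb p{k'}C_{p+1,l'}-\qb p{l'}C_{p+1,k'},\qquad
\operatorname{wt}(\omega)=q^{\kappa_{h_1}+\dots+\kappa_{h_e}}\,S_p(k',l').
\]

\begin{lemma}\label{lem:admissible}
For $\omega\in\Omega_p(k,l)$, the sequence $\bN(\omega)$ is $(p+1-l)$-admissible, and $\operatorname{wt}(\omega)\in\mathbb Z_{\ge0}[q]$.
\end{lemma}

\begin{proof}
The first block of \eqref{eq:blocks} meets the required lower bounds with equality. Since $l'\le p+1$, it covers every position where the bound is negative. The $t$th entry of the second block must be at least $p-l'+t$, which holds because $k<l'$. The $t$th entry of the third block must be at least $p-l'+(k-k')+t$, which holds because $\kappa_h-h\le l'-(k-k')-1$ for all $h$.

Put $i=p-k'$ and $j=p+1-l'$, so that $i\ge j\ge0$. We have $e_i(1,q,\dots,q^{p-1})=q^{\binom i2}\qb pi$, so the dual Jacobi--Trudi identity gives
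\[
S_p(k',l')=q^{j-\binom i2-\binom j2}\,s_{(2^j,1^{i-j})}(1,q,\dots,q^{p-1}).
\]
The left side is a polynomial in $q$, and the Schur polynomial has nonnegative coefficients.
\end{proof}

\subsection{Main result}

For $0\le l\le m$, define
\begin{equation}\label{eq:T1}
T_m(-1,l)=\frac{R_m}{R_l}\sum_{n=l}^mC_{n,l}\,
W\bigl(0,-l;(-l,\dots,n-l-1,\ n+1,\dots,m)\bigr).
\end{equation}
The sequence here consists of two runs of consecutive integers, of lengths $n$ and $m-n$, and it is $(-l)$-admissible. For $0\le k<l\le m$, define
\begin{multline}\label{eq:T2}
T_m(k,l)=\sum_{p=k}^{m-1}\frac{R_pR_m}{R_kR_l}
\sum_{i=0}^{p-k}q^i\prod_{r=i+1}^{p-k}[r](\beta+\delta q^{m-p-1+r})\\
\times\sum_{\omega\in\Omega_p(k,l)}\operatorname{wt}(\omega)\,W\bigl(i,p+1-l;\bN(\omega)\bigr).
\end{multline}
All the factors in \eqref{eq:T1} and \eqref{eq:T2} belong to $\PP$.

\begin{theorem}\label{thm:main}
For every $\lambda\in\Par_m$ with $\lambda_1\le2$, we have
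\[
\tM_\lambda=\sum_{-1\le k<l\le m}T_m(k,l)\,G_\lambda(k,l).
\]
In particular, $\tM_\lambda\in\mathbb Z_{\ge0}[\xi,\alpha,\beta,\gamma,\delta,q]$.
\end{theorem}

\begin{corollary}
Rains' conjecture holds for $\lambda=(2^i,1^j,0^k)$ for all $i,j,k\ge0$.
\end{corollary}

\begin{example}
Let $m=1$ and $\lambda=(2)$. The nonzero values of $G_\lambda$ are $G_\lambda(-1,0)=1$ and $G_\lambda(-1,1)=\beta+\xi\delta q$. Moreover,
\begin{align*}
T_1(-1,0)&=(\xi\alpha+\gamma)\bigl(\xi\alpha+\gamma q+\beta q+\xi\delta+(\beta+\xi\delta)(\alpha+\beta+\gamma+\delta)\bigr),\\
T_1(-1,1)&=\xi\alpha+\gamma+\beta+\xi\delta.
\end{align*}
The coefficients of $\tM_{(2)}$ therefore sum to $24+4\cdot2=32$, the number of staircase tableaux of size $2$.
\end{example}

\section{Proof of the main theorem}\label{sec:proof}

We first write $\tM_\lambda=\sum\psi_m(k,l)G_\lambda(k,l)$ for certain minors $\psi_m(k,l)$. We then find a recurrence for these minors and solve it, obtaining $\psi_m=T_m$. The last step uses a polynomial identity, which is proved at the end.

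It is convenient to free one parameter. In this section $\xi,a,b,c,d,q,\beta$ are independent, while $\alpha,\gamma,\delta$ are still given by \eqref{eq:parameters}. Put
\[
\eta(u,v)=\frac{\beta(1+u)(1+v)}{1-q},\qquad
\eta_r=\eta(bq^r,dq^r)=q^r\eta_0+[r](\beta+\delta q^r).
\]
Then $\xi,\alpha,\beta,\gamma,\delta,q,\eta_0$ are algebraically independent, and the previous setting is the case $\eta_0=1$. We redefine $\Gamma_j=\Gamma_j(b,d)$, for all $j\in\mathbb Z$, by $\Gamma_0=1$ and $\Gamma_{j+1}=\eta_j\Gamma_j$, and we use this $\Gamma_j$ in $W$ and $T_m$. Theorem~\ref{thm:CKK} remains true, since each of its sides is $\beta^{n-k}$ times a quantity free of $\beta$. Note that
\begin{equation}\label{eq:shift}
(1+d)\,\Gamma_j(b,dq)=(1+dq^j)\,\Gamma_j,\qquad
\Gamma^+_j:=\Gamma_j(bq,dq)=\Gamma_{j+1}/\eta_0.
\end{equation}
We also set
\[
U(z)=(1+z)(1+\xi z),\qquad V(z)=\alpha(1-az)(1-cz)=(1+z)(\alpha-\gamma z)-(1-q)z.
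\]
If two polynomials $f,g$ have coordinates $f_k,g_k$ in some basis, we call $f_kg_l-f_lg_k$ the \emph{$(k,l)$-minor of $f\wedge g$} in that basis.

\subsection{An intermediate basis}

Fix $\epsilon\ne0$, and let $u,v$ be variables with $\beta uv=-\epsilon$. Then $y=-\eta(u,v)$ is an affine function of $u+v$. Define an operator $X_\epsilon$ on polynomials in $y$ by
\begin{equation}\label{eq:X}
(X_\epsilon f)(-\eta(u,v))=\frac{\beta}{1-q}\cdot
\frac{U(v)V(u)\,f(-\eta(qu,v))-U(u)V(v)\,f(-\eta(u,qv))}{u-v}.
\end{equation}
The right side is a symmetric polynomial in $u,v$, and hence a polynomial in $y$. Letting $u\to\infty$ shows that $X_\epsilon y^k$ has leading term $(\xi\alpha+\gamma q^k)y^{k+1}$. Therefore
\[
F^\epsilon_k=X_\epsilon X_{q\epsilon}\cdots X_{q^{k-1}\epsilon}1
\]
has leading term $R_ky^k$. We also define the monic polynomials
\[
\pi^\epsilon_k=\prod_{r=0}^{k-1}\bigl(y+[r](\beta+\epsilon q^{-r})\bigr),\qquad
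\chi_n=\chi_n(y;b,d)=\prod_{j=0}^{n-1}\bigl(y+\eta(bq^{n-1-j},dq^j)\bigr).
\]

\begin{lemma}\label{lem:bases}
Let $n\ge0$ and $\epsilon=\delta q^{n-1}$. Then
\begin{gather}
\chi_n=\sum_{k=0}^n\qb nk\Gamma_{n-k}\,\pi^\epsilon_k,\label{eq:newton}\\
R_i\pi^\epsilon_i=\sum_{k=0}^iG_n(i,k)F^\epsilon_k\qquad(0\le i\le n).\label{eq:piF}
\end{gather}
Moreover, if $n=m$, then $\tM_\lambda$ is the $(k_0+1,l_0+1)$-minor of $R_m\chi_m\wedge R_{m+1}y\chi_m$ in the basis $(F^\epsilon_k)$.
\end{lemma}

\begin{proof}
We prove \eqref{eq:newton} by induction on $n$. We have $\chi_{n+1}=(y+\eta(bq^n,d))\chi_n(y;b,dq)$ and, for $\pi_k=\pi_k^{\delta q^n}$,
\[
(y+\eta(bq^n,d))\pi_k=\pi_{k+1}+q^k\eta(bq^{n-k},dq^{-k})\pi_k.
\]
Hence the coefficient of $\pi_k$ in $\chi_{n+1}$ is
\[
\Gamma_{n-k}(b,dq)\Bigl(\qb n{k-1}\eta(bq^{n-k},dq^{n-k+1})+q^k\qb nk\eta(bq^{n-k},dq^{-k})\Bigr).
\]
By the two $q$-Pascal rules, the expression in parentheses is $\qb{n+1}k\eta(bq^{n-k},d)$. By \eqref{eq:shift}, the coefficient is $\qb{n+1}k\Gamma_{n+1-k}$, as required.

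Let $\LL_{u,v}$ be the normalized orthogonality functional of the rescaled polynomials with $(b,d)$ replaced by $(u,v)$. After rescaling, \eqref{eq:christoffel} reads
\begin{equation}\label{eq:christoffelZ}
\LL_{u,v}\bigl((U(u)-(1-q)ux)f\bigr)
=\frac{\beta V(u)(1-\xi uv)}{\alpha\beta-\gamma\epsilon}\,\LL_{qu,v}(f),
\qquad \beta uv=-\epsilon.
\end{equation}
Multiply by $U(v)$, subtract the same equation with $u$ and $v$ exchanged, and use $uU(v)-vU(u)=(u-v)(1-\xi uv)$. This gives
\[
(\alpha\beta-\gamma\epsilon)\LL_{u,v}(-xf)
=\frac\beta{1-q}\cdot\frac{U(v)V(u)\LL_{qu,v}(f)-U(u)V(v)\LL_{u,qv}(f)}{u-v}.
\]
Comparing with \eqref{eq:X}, we obtain by induction on $k$, for all $\epsilon$ at once,
\[
F^\epsilon_k(-\eta(u,v))=\Delta_k\,\LL_{u,v}((-x)^k),\qquad
\Delta_k=\prod_{r=0}^{k-1}(\alpha\beta-\gamma\epsilon q^r).
\]
For $N\ge n$, consider
\[
H_N=\sum_{k=0}^N(-1)^{N-k}\nu_{N,k}\frac{\Delta_N}{\Delta_k}F^\epsilon_k.
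\]
Its leading term is $R_Ny^N$, and its value at $-\eta(u,v)$ is $(-1)^N\Delta_N\LL_{u,v}(P^Z_N)$. If $(u,v)=(bq^{n-1-j},dq^j)$ with $0\le j<n$, then \eqref{eq:christoffelZ} shows that $\LL_{u,v}(f)=\LL_{b,d}(gf)$ for a fixed polynomial $g$ of degree $n-1$. By orthogonality, $H_N$ therefore vanishes at the $n$ distinct zeros of $\chi_n$. Thus $H_n=R_n\chi_n$, and $H_{n+1}-R_{n+1}y\chi_n$ is a constant multiple of $\chi_n$.

For $n=m$, the quotient $\Delta_m\Delta_{m+1}/(\Delta_{k_0+1}\Delta_{l_0+1})$ is the double product in the definition of $\tM_\lambda$. The last assertion now follows from \eqref{eq:jacobi}.

Finally, $R_n\chi_n=H_n=\sum_k\tnu_{n,k}F^\epsilon_k$. Together with \eqref{eq:newton} and Theorem~\ref{thm:CKK}, this yields
\[
\sum_{i=0}^n\qb ni\frac{R_n}{R_i}\Gamma_{n-i}\Bigl(R_i\pi^\epsilon_i-\sum_kG_n(i,k)F^\epsilon_k\Bigr)=0.
\]
Here $\Gamma_{n-i}$ has degree $n-i$ in $\eta_0$, and no other factor involves $\eta_0$. This proves \eqref{eq:piF}.
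\end{proof}

Our intermediate basis is
\[
\phi^\epsilon_{-1}=1,\qquad \phi^\epsilon_k=X_\epsilon(R_k\pi_k^{q\epsilon})\quad(k\ge0).
\]
For $\epsilon=\delta q^{n-1}$, let $v_n(k)$ be the coordinates of $R_n\chi_n$ in this basis. Let $\psi_n(k,l)$ be the $(k,l)$-minor of $R_n\chi_n\wedge R_{n+1}y\chi_n$ in the same basis. These are symmetric functions of $b,d$.

For $\epsilon=\delta q^{m-1}$, applying $X_\epsilon$ to \eqref{eq:piF} with $n=m+1$ gives $\phi^\epsilon_k=\sum_iG_{m+1}(k,i)F^\epsilon_{i+1}$ for $0\le k\le m$. This also holds for $k=-1$ by our convention. By Lemma~\ref{lem:bases} and the Cauchy--Binet formula,
\begin{equation}\label{eq:reduction}
\tM_\lambda=\sum_{-1\le k<l\le m}\psi_m(k,l)\,G_\lambda(k,l).
\end{equation}

\subsection{Difference operators in the parameters}

Write $\langle\varphi\rangle=(\varphi(b,d)-\varphi(d,b))/(d-b)$. On symmetric functions $f(b,d)$, define
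\begin{align*}
\DD_n^{w,w'}f&=\frac\beta{1-q}\bigl\langle(1+d)(w+w'd)\,V(bq^{n-1})\,f(b,dq)\bigr\rangle,
\qquad \DD_n=\DD_n^{1,\xi},\\
\DD_n^{[N]}f&=\frac\beta{1-q}\bigl\langle U(d)\,V(bq^{n-1})\,\eta(bq^N,d)\,f(b,dq)\bigr\rangle.
\end{align*}
These operators commute with multiplication by $\xi,\alpha,\beta,\gamma,q$. Moving $\delta$ to the left of any of them replaces it by $q\delta$.

\begin{lemma}\label{lem:operators}
For integers $i,j,N,N'$, we have
\begin{align}
\DD_n^{w,w'}\Gamma_i&=(w'\alpha+w\gamma q^{2n-2-i})\,\Gamma_{i+1}
+q^i(w\beta+w'\delta q^i)\,\tau_{n-1-i}\,\Gamma_i,\label{eq:action}\\
\DD_n^{[N]}(\Gamma_jf)&=\Gamma_{j+1}\,\DD_n^{q^{N-j},\,\xi}f
+[N-j](\beta+\xi\delta q^j)\,\Gamma_j\,\DD_n^{1,\,q^j}f,\label{eq:leibniz}\\
\DD_n^{[N]}\DD_{n-1}^{[N']}&=\DD_n^{[N']}\DD_{n-1}^{[N]}.\label{eq:commute}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:shift},
\[
\DD_n^{w,w'}\Gamma_i=\Gamma_i\cdot\frac\beta{1-q}\bigl\langle(1+dq^i)(w+w'd)V(bq^{n-1})\bigr\rangle.
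\]
For fixed $bd$, the bracket is affine in $b+d$ with slope $q^iw'\alpha+w\gamma q^{2n-2}$. The factor after $\Gamma_i$ is therefore affine in $\eta_i$, with the slope claimed in \eqref{eq:action}. To find its value at $\eta_i=0$, set $d=-q^{-i}$ and $b=\delta q^i/\beta$, and use $V(-q^r)=(1-q)\tau_r$. This proves \eqref{eq:action}.

Equation \eqref{eq:leibniz} follows from \eqref{eq:shift} and the identity
\[
(1+\xi d)\,\eta(bq^N,dq^j)=\eta_j\,(q^{N-j}+\xi d)+[N-j](\beta+\xi\delta q^j)(1+dq^j).
\]
After division by $\beta(1+dq^j)/(1-q)$, this identity becomes
\[
(1+\xi d)(1+bq^N)=(1+bq^j)(q^{N-j}+\xi d)+(1-q^{N-j})(1-\xi bdq^j),
\]
which is checked by expanding.

Finally, $\DD_n^{[N]}\DD_{n-1}^{[N']}f$ is a combination of $f(b,dq^2)$, $f(bq^2,d)$, and $f(bq,dq)$. The first two coefficients depend on $N,N'$ only through $(1+bq^N)(1+bq^{N'})$ and $(1+dq^N)(1+dq^{N'})$, respectively. The third is a factor free of $N,N'$ times
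\[
(1+bq^N)(1+dq^{N'+1})(d-bq)-(1+dq^N)(1+bq^{N'+1})(b-dq).
\]
This expression is affine in each of $q^N$ and $q^{N'}$, and both linear terms have coefficient $q(d^2-b^2)$. It is thus symmetric in $N,N'$, which proves \eqref{eq:commute}.
\end{proof}

The case $N=j$ of \eqref{eq:leibniz} is
\begin{equation}\label{eq:absorb}
\Gamma_{j+1}\,\DD_nf=\DD_n^{[j]}(\Gamma_jf).
\end{equation}
In general, \eqref{eq:action} and \eqref{eq:leibniz} expand $\DD_n^{[N]}(\Gamma_i\Gamma_j)$ into four terms. Once their coefficients are moved past $m-n$ further operators, they become the weights in \eqref{eq:steps}. Hence, whenever $W(i,j;\bN)$ is defined,
\begin{equation}\label{eq:walk}
W\bigl(i,j;(N_1,\dots,N_r)\bigr)=\DD_m^{[N_r]}\cdots\DD_{m-r+1}^{[N_1]}(\Gamma_i\Gamma_j).
\end{equation}

\begin{proposition}\label{prop:recurrence}
For $n\ge1$ and $k\ge0$, let
\[
f_n(k)=\frac{R_{n-1}}{R_k}\qb{n-1}k\Gamma^+_{n-1-k},\qquad
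g_n(k)=\frac{R_n}{R_k}C_{n,k}\Gamma_{n-k},
\]
and let $f_n(-1)=g_n(-1)=0$. Then, for $-1\le k<l$,
\begin{align}
v_n(k)&=f_n(k)+\DD_nv_{n-1}(k),\label{eq:rec1}\\
\psi_n(k,l)&=v_n(k)g_n(l)-v_n(l)g_n(k)+\frac{R_n}{R_{n-1}}\,\DD_n^{[n]}\psi_{n-1}(k,l).\label{eq:rec2}
\end{align}
The only nonzero initial values are $v_0(-1)=1$ and $\psi_0(-1,0)=1$.
\end{proposition}

\begin{proof}
The initial values follow from $\chi_0=1$ and the leading term of $\phi_0^\epsilon$. Let $n\ge1$, $\epsilon=\delta q^{n-1}$, and $\chi^+=\chi_{n-1}(y;bq,dq)$. We claim that
\begin{equation}\label{eq:congruence}
X_\epsilon\chi^+\equiv-\DD_n\chi_{n-1},\qquad
X_\epsilon(y\chi^+)\equiv\DD_n^{[n]}\chi_{n-1}\pmod{\chi_n},
\end{equation}
where the operators $\DD$ act on $b,d$ with $y$ fixed. Put
\[
s_j=\eta(bq^{n-1-j},dq^j),\qquad s'_j=\eta(bq^{n-j},dq^j).
\]
It suffices to compare values at $y=-s_j$ for $0\le j<n$. For $n=1$, this is just \eqref{eq:X}, so assume $n\ge2$.

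The value of $X_\epsilon f$ at $-s_j$ involves only $f(-s'_j)$ and $f(-s'_{j+1})$, and the zeros of $\chi^+$ are $-s'_1,\dots,-s'_{n-1}$. Also,
\begin{equation}\label{eq:divisors}
\chi_{n-1}(y;b,dq)=\frac{\chi_n}{y+s_0},\qquad
\chi_{n-1}(y;bq,d)=\frac{\chi_n}{y+s_{n-1}}.
\end{equation}
Thus both sides of each congruence vanish at $-s_j$ for $0<j<n-1$. By the symmetry in $b,d$, only $j=0$ remains. Since $s_j-s_0=\beta[j](bq^{n-1-j}-d)$ and $s'_j-s'_0=\beta[j](bq^{n-j}-d)$, we have
\[
\frac{\chi^+(-s'_0)}{\chi_{n-1}(-s_0;b,dq)}=\frac{bq^{n-1}-d}{b-d}.
\]
For any polynomial $h(y)$, it follows that
\[
\bigl(X_\epsilon(h\chi^+)\bigr)(-s_0)
=-\frac\beta{1-q}\cdot\frac{U(d)V(bq^{n-1})}{d-b}\,h(-\eta(bq^n,d))\,\chi_{n-1}(-s_0;b,dq).
\]
Taking $h=1$ and $h=y$ proves \eqref{eq:congruence}.

Comparing leading terms in \eqref{eq:congruence}, we obtain, for some $\mu$ independent of $y$,
\begin{align}
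R_n\chi_n&=X_\epsilon(R_{n-1}\chi^+)+\DD_n(R_{n-1}\chi_{n-1}),\label{eq:exact1}\\
R_{n+1}y\chi_n&=X_\epsilon(R_ny\chi^+)-R_n\DD_n^{[n]}\chi_{n-1}+\mu\chi_n.\label{eq:exact2}
\end{align}
By \eqref{eq:newton}, $\chi^+=\sum_k\qb{n-1}k\Gamma^+_{n-1-k}\pi_k^{q\epsilon}$. Hence the coefficient of $\pi_k^{q\epsilon}$ in $y\chi^+$ is
\begin{multline*}
\qb{n-1}{k-1}\Gamma^+_{n-k}-[k](\beta+\delta q^{n-k})\qb{n-1}k\Gamma^+_{n-1-k}\\
=\qb{n-1}{k-1}\Gamma^+_{n-1-k}\bigl(\eta_{n-k}-[n-k](\beta+\delta q^{n-k})\bigr)=C_{n,k}\Gamma_{n-k}.
\end{multline*}
So the first terms on the right of \eqref{eq:exact1} and \eqref{eq:exact2} have coordinates $f_n$ and $g_n$ in the basis $(\phi_k^\epsilon)$.

Replacing $(n,b,d)$ by $(n-1,b,dq)$ or $(n-1,bq,d)$ leaves $\epsilon$, and therefore the basis, unchanged. Thus \eqref{eq:exact1} gives \eqref{eq:rec1}. For either polynomial $\chi$ in \eqref{eq:divisors}, we have $-\chi_n\wedge\chi=\chi\wedge y\chi$. Taking the wedge product of $R_n\chi_n$ with \eqref{eq:exact2} now gives \eqref{eq:rec2}.
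\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:reduction}, it suffices to prove $\psi_m(k,l)=T_m(k,l)$ and then set $\eta_0=1$.

First let $k=-1$. Proposition~\ref{prop:recurrence} gives $v_n(-1)=\DD_n\cdots\DD_11$ and
\[
\psi_m(-1,l)=\frac{R_m}{R_l}\sum_{n=l}^mC_{n,l}\,
\DD_m^{[m]}\cdots\DD_{n+1}^{[n+1]}\bigl(\Gamma_{n-l}\,\DD_n\cdots\DD_11\bigr),
\]
where the term $n=l=0$ comes from the initial value. By \eqref{eq:absorb},
\[
\Gamma_{n-l}\,\DD_n\cdots\DD_11=\DD_n^{[n-l-1]}\cdots\DD_1^{[-l]}\Gamma_{-l}.
\]
With \eqref{eq:walk}, this shows that $\psi_m(-1,l)$ equals \eqref{eq:T1}.

Now let $0\le k<l\le m$. Iterating \eqref{eq:rec1} gives
\[
v_n(k)=\sum_{p=0}^{n-1}\frac{R_p}{R_k}\qb pk\,\DD_n\cdots\DD_{p+2}\,\Gamma^+_{p-k},
\]
and likewise for $v_n(l)$. By \eqref{eq:shift}, we may define
\[
E_p=\Gamma^+_{p-k}\Gamma_{p+1-l}=\Gamma^+_{p-l}\Gamma_{p+1-k}.
\]
Iterating \eqref{eq:rec2} and applying \eqref{eq:absorb}, we obtain
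\begin{multline}\label{eq:unrolled}
\psi_m(k,l)=\sum_{p=k}^{m-1}\frac{R_pR_m}{R_kR_l}\sum_{n=p+1}^m\DD_m^{[m]}\cdots\DD_{n+1}^{[n+1]}\\
\Bigl(\qb pkC_{n,l}\,\DD_n^{[n-1-l]}\cdots\DD_{p+2}^{[p+1-l]}
-\qb plC_{n,k}\,\DD_n^{[n-1-k]}\cdots\DD_{p+2}^{[p+1-k]}\Bigr)E_p.
\end{multline}

We remove the minus sign as follows. Fix $p$, put $r=m-p-1$, and let $\theta_N=1+zq^N$ for a new variable $z$. The operator $\DD_m^{[N_r]}\cdots\DD_{p+2}^{[N_1]}$ is affine in each $q^{N_t}$, and by \eqref{eq:commute} it is symmetric in $N_1,\dots,N_r$. It therefore depends linearly on the elementary symmetric polynomials $e_0,\dots,e_r$ in $q^{N_1},\dots,q^{N_r}$. In other words, there is a $\mathbb Q(q)$-linear map $\mathcal B$, defined on the polynomials in $z$ of degree at most $r$, such that
\[
\mathcal B(\theta_{N_1}\cdots\theta_{N_r})=\DD_m^{[N_r]}\cdots\DD_{p+2}^{[N_1]}E_p.
\]
Define $\Theta_j$ for $j\in\mathbb Z$ by $\Theta_0=1$ and $\Theta_{j+1}=\theta_j\Theta_j$. The inner sum in \eqref{eq:unrolled} is then $\mathcal B(Q_{p,m}(k,l))$, where
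\begin{equation}\label{eq:Q}
Q_{p,m}(k,l)=\sum_{n=p+1}^m\theta_{n+1}\cdots\theta_m
\Bigl(\qb pkC_{n,l}\frac{\Theta_{n-l}}{\Theta_{p+1-l}}-\qb plC_{n,k}\frac{\Theta_{n-k}}{\Theta_{p+1-k}}\Bigr).
\end{equation}

\begin{lemma}\label{lem:pieri}
For $0\le k<l\le m$ and $k\le p\le m-1$, we have
\[
Q_{p,m}(k,l)=\sum_{\omega\in\Omega_p(k,l)}\operatorname{wt}(\omega)\prod_{t=1}^{m-p-1}\theta_{\bN(\omega)_t}.
\]
\end{lemma}

We prove this lemma in the next subsection. To finish, note that $\Gamma^+_i=q^i\Gamma_i+[i](\beta+\delta q^i)\Gamma^+_{i-1}$, and so
\[
E_p=\sum_{i=0}^{p-k}q^i\prod_{s=i+1}^{p-k}[s](\beta+\delta q^s)\cdot\Gamma_i\,\Gamma_{p+1-l}.
\]
Apply $\mathcal B$ to Lemma~\ref{lem:pieri} and insert this expansion. Moving its coefficients past the $m-p-1$ operators replaces $\delta$ by $\delta q^{m-p-1}$. By Lemma~\ref{lem:admissible} and \eqref{eq:walk}, the right side of \eqref{eq:unrolled} becomes \eqref{eq:T2}. This proves Theorem~\ref{thm:main}. \qed

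\subsection{Proof of Lemma~\ref{lem:pieri}}

We realize $Q_{p,m}(k,l)$ as a minor and compute that minor with divided differences. For a polynomial $f(y)$, the divided difference $f[y_0,\dots,y_g]$ is the coefficient of $\prod_{j<g}(y-y_j)$ in the Newton expansion of $f$ at the nodes $y_0,y_1,\dots$. It is a symmetric polynomial in the nodes. Multiplying by one linear factor at a time gives, for $0\le g\le n$,
\begin{equation}\label{eq:divdiff}
\Bigl(\prod_{t=1}^n(y+x_t)\Bigr)[y_0,\dots,y_g]
=\sum_{0\le h_1\le\dots\le h_{n-g}\le g}\ \prod_{t=1}^{n-g}(x_{t+h_t}+y_{h_t}).
\end{equation}
The left side is zero for $g>n$.

Let $\varpi_k=\prod_{j=0}^{k-1}(y-q^j)$ and $A_n=\prod_{t=1}^n(y+zq^t)$. Since $zq^N+q^\kappa=q^\kappa\theta_{N-\kappa}$, equation \eqref{eq:divdiff} gives
\begin{equation}\label{eq:A}
A_n=\frac1{\theta_0}\sum_{k=0}^n\qb nk\Theta_{n+1-k}\,\varpi_k.
\end{equation}
For $n\ge1$, the two $q$-Pascal rules give
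\[
\theta_0\,C_{n,l}\,\Theta_{n-l}=\qb nl\Theta_{n+1-l}-\theta_n\qb{n-1}l\Theta_{n-l}.
\]
Hence both sums in \eqref{eq:Q} telescope. Their lower boundary terms cancel, leaving
\[
\theta_0\,Q_{p,m}(k,l)=\qb pk\qb ml\frac{\Theta_{m+1-l}}{\Theta_{p+1-l}}-\qb pl\qb mk\frac{\Theta_{m+1-k}}{\Theta_{p+1-k}}.
\]
Let $J_m(k,l)$ be the $(k,l)$-minor of $A_p\wedge A_m$ in the basis $(\varpi_k)$. By \eqref{eq:A},
\begin{equation}\label{eq:J}
J_m(k,l)=\frac{\Theta_{p+1-k}\Theta_{p+1-l}}{\theta_0}\,Q_{p,m}(k,l).
\end{equation}
This also applies with $p+1$ in place of $m$. In that case $Q_{p,p+1}(k',l')=S_p(k',l')$ by \eqref{eq:Q}, and $J_{p+1}(k',l')=0$ for $l'>p+1$.

Put $B=A_m/A_p=\prod_{t=p+1}^m(y+zq^t)$. Then
\[
A_p(y_1)A_m(y_2)-A_m(y_1)A_p(y_2)
=B[y_1,y_2]\,\bigl(A_p(y_1)A_{p+1}(y_2)-A_{p+1}(y_1)A_p(y_2)\bigr).
\]
We extract the coefficient of $\varpi_k(y_1)\varpi_l(y_2)$. On the left it is $J_m(k,l)$. The right side equals
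\[
B[y_1,y_2]\sum_{k'<l'}J_{p+1}(k',l')\bigl(\varpi_{k'}(y_1)\varpi_{l'}(y_2)-\varpi_{l'}(y_1)\varpi_{k'}(y_2)\bigr).
\]
By Newton expansion in each variable, the coefficient of $\varpi_k(y_1)\varpi_l(y_2)$ in $B[y_1,y_2]\varpi_i(y_1)\varpi_j(y_2)$ is $B[q^i,\dots,q^k,q^j,\dots,q^l]$ if $i\le k$ and $j\le l$, and is zero otherwise. When $l'\le k$, the choices $(i,j)=(k',l')$ and $(l',k')$ give the same multiset of nodes, so they cancel. Therefore
\[
J_m(k,l)=\sum_{0\le k'\le k<l'\le l}J_{p+1}(k',l')\,B[q^{k'},\dots,q^k,q^{l'},\dots,q^l].
\]
By \eqref{eq:J}, and in the notation of Section~\ref{sec:formula}, this becomes
\[
Q_{p,m}(k,l)=\sum_{0\le k'\le k<l'\le\min(l,p+1)}S_p(k',l')\,
\frac{\Theta_{p+1-l'}}{\Theta_{p+1-l}}\cdot\frac{\Theta_{p+1-k'}}{\Theta_{p+1-k}}\cdot B[q^{\kappa_0},\dots,q^{\kappa_g}].
\]
The two quotients are the products of $\theta_N$ over the first two blocks of \eqref{eq:blocks}. The last factor vanishes if $e=m-p-g<0$. Otherwise, by \eqref{eq:divdiff}, it equals
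\[
\sum_{0\le h_1\le\dots\le h_e\le g}\ \prod_{t=1}^eq^{\kappa_{h_t}}\,\theta_{p+t+h_t-\kappa_{h_t}}.
\]
This supplies the third block and the power of $q$ in $\operatorname{wt}(\omega)$, and the lemma follows. \qed

\end{document}
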